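# Quantum Pattern Recognition in a Single Shot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trugenberger's quantum associative memory holds $p$ patterns in one superposition of $n$ qubits. At low effective temperature this state must be prepared exponentially many times per recall, and with its original retrieval rule it does no better than a classical register. I show that both defects can be removed for suitably correlated sets of $p=\Theta(2^{Rn})$ patterns. A polynomial-size circuit, acting on *one* copy of the same state, returns a stored pattern close to any input with arbitrarily small error. It can also reproduce the original Boltzmann distribution. Every classical memory needs exponentially many bits for the same recall task. I also determine the largest possible advantage. With unrestricted measurements, one copy of the state can outperform all classical memories of fewer than $p^{1/2-o(1)}$ bits, while no quantum memory of polynomial size is worth more than $\sqrt p\,\mathrm{poly}(n)$ bits. For associative recall, $n$ qubits are therefore worth up to $2^{n/2+o(n)}$ bits, and this exponent is attained.

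## I. Introduction

A register of $n$ qubits is described by $2^n$ amplitudes, but measuring it yields only $n$ bits. Its value as a memory thus depends on the questions put to it. Associative recall is a natural test: given an input, produce a stored pattern that resembles it.

The Hopfield network [1] performs this task for $O(n)$ patterns. Dense associative memories [2] handle exponentially many, at the cost of exponentially many parameters. Following Ventura and Martinez [3], Trugenberger [4] proposed to store a set $S$ of $p$ patterns in the state

$$|m\rangle=\frac1{\sqrt p}\sum_{x\in S}|x\rangle . \tag{1}$$

On input $y$, his algorithm postselects $b$ control qubits and then outputs $x\in S$ with probability

$$P_b(x)=\frac{\cos^{2b}\!\big(\pi d_H(x,y)/2n\big)}{p\,P^{\rm rec}} . \tag{2}$$

Here $d_H$ is the Hamming distance, $1/b$ is an effective temperature, and $P^{\rm rec}$ is the probability that the postselection succeeds. One recall uses $1/P^{\rm rec}$ copies of (1), or about $1/\sqrt{P^{\rm rec}}$ rounds of amplitude amplification [5].

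This proposal has met two objections. First, exponentially many patterns call for $b\propto n$, and then $P^{\rm rec}$ is exponentially small. The most recent analysis of the model [6] concludes that precision and efficiency are incompatible at such loads, and asks whether other retrieval schemes can change the scaling. Second, Brun et al. [7] showed that a classical register of the same size performs equally well. Random access code bounds exclude a small quantum memory for arbitrary pattern sets [8].

Exponential savings are nevertheless known for other tasks with many correct answers. One is hidden matching [9], recently used as a relational memory [10]. With $K$ matchings on $N$ points it has $p=KN/2$ correct query–answer pairs, and about $\min(K,\sqrt N)=O(p^{1/3})$ classical bits suffice. Separations of $n$ qubits from $\Omega(2^n)$ bits are known when the query specifies a measurement [11], and further separations come from decodable codes [12]. In all these tasks the queries are designed for the quantum protocol. Here the state (1) and the Hamming metric are prescribed, and every string is a legitimate input.

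A *memory* for a family of pattern sets encodes a member $S$ before the input is known. Its decoder may depend on the family, but learns about $S$ only through the encoding. Fix $0<\delta<1/2$. The memory *recalls with probability $s$* if, for every $S$ in the family and every $y\in\{0,1\}^n$, it outputs an $x\in S$ with $d_H(x,y)\le\delta n$ with probability at least $s$. Classical memories are allowed unlimited computation and shared randomness.

Logarithms are to base 2, and $h$ is the binary entropy. Put

$$a=1-h(\delta),\qquad \beta=\frac{\ln[(1-\delta)/\delta]}{\pi\tan(\pi\delta/2)}, \tag{3}$$

and fix a load $R$ with $a<R\le1$. I will prove three results.

**Result 1.** *For every $0<\eta<1$ there are $c>0$ and, for infinitely many $n$, a family of sets of $\Theta(2^{Rn})$ patterns with the following properties.*

*(a) A polynomial-size circuit recalls with probability $1-\eta$ from one copy of (1).*

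*(b) From one copy, a polynomial-size circuit produces the distribution (2) at $b=\lceil\beta n\rceil$ within total variation distance $\eta$, although $P^{\rm rec}\le2^{-an}$. This holds for every input if $R=1$, and for all but a vanishing fraction of inputs otherwise.*

*(c) A classical memory that recalls with probability $\eta$ needs $2^{(c-o(1))n}$ bits. If $\delta$ is close enough to $1/2$, given $R$ and $\eta$, then $c=a$, which is optimal.*

**Result 2.** *For all large $n$ there is a family of sets of $\Theta(2^{Rn})$ patterns for which one copy of (1) recalls with probability $0.72$, while a classical memory that recalls with probability $0.51$ needs*

$$2^{\,n\min(a,\,R-a)-o(n)}\ \text{bits}. \tag{4}$$

**Result 3.** *Any $q$-qubit memory for sets of at most $p$ patterns can be replaced by a classical memory of $O\big((n^2+nq/\gamma^2)\sqrt p\big)$ bits, whose success probability on each input is lower by at most $\gamma$. If every ball of radius $\delta n$ holds $2^{(R-a+o(1))n}$ patterns, as in Result 2, then $2^{\,n\min(a,R-a)+o(n)}$ bits suffice for fixed $\gamma$ and $q=2^{o(n)}$.*

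At $R=2a$ the bound (4) is $p^{1/2-o(1)}$. At $R=1$ and $\delta\simeq0.11$, where $h(\delta)=1/2$, it is $2^{n/2-o(n)}$.

The idea is to keep all memory states close to one subspace, on which restriction to the neighbourhood of any input is proportional to an isometry. The restriction can then be carried out almost deterministically, however small its postselection probability. This is an approximate form of the Knill–Laflamme condition [13], and removing postselection through a code is the mechanism of [12]. Rewarding the large values of a random amplitude follows [11]. Result 3 adapts Aaronson's simulation of quantum messages [14].

## II. Storing Information

I first fix a structure that does not depend on the stored set. Divide the $n$ bits into $k$ blocks of length $\ell$. Choose an integer $w\ge1$ and a small $\xi>0$ such that $0<\delta-\xi$, $\delta+\xi<1/2$ and

$$\Gamma=R-1+h(\delta-\xi)-4\xi>0 .$$

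Put

$$d=\lfloor2^{\Gamma\ell/w}\rfloor,\qquad \theta=2^{-\xi\ell},\qquad \kappa=\sqrt{4\ell/d}.$$

For Result 1, $\xi$ is constant, $k=\lfloor2^{\xi^2\ell/2}\rfloor$ and $\ell\to\infty$. For Result 2, $k=w=1$ and $\xi=n^{-1/2}$. In both cases $k\theta\to0$.

Let $\Omega=\{0,1\}^\ell$. Form $C\subseteq\Omega$ by keeping each word independently with probability $2^{(R-1)\ell}$. Give each word $u\in\Omega$ an independent uniform sign vector $s_u\in\{\pm1\}^d$. Let $\phi_u$ list all products of at most $w$ distinct entries of $s_u$, including the empty product. It has $D\le2^w2^{\Gamma\ell}$ entries, and ${\rm E}\,\phi_u\phi_u^T=I$.

Call a radius $r$ *allowed* if $|r/\ell-\delta|\le\xi$. Let $\Sigma$ be either $\Omega$ or a Hamming sphere in $\Omega$ of allowed radius, and define

$$N_\Sigma=2^{(R-1)\ell}|\Sigma|,\qquad G_\Sigma=\frac1{N_\Sigma}\sum_{u\in\Sigma\cap C}\phi_u\phi_u^T .$$

The matrix $G_\Sigma$ has mean $I$ and is a sum of independent positive semidefinite matrices of norm at most $D/N_\Sigma$. The matrix Chernoff bound [15] gives

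$$\Pr\big[\|G_\Sigma-I\|>\theta\big]\le2D\,e^{-\theta^2N_\Sigma/3D}.$$

Since $N_\Sigma\ge2^{(\Gamma+4\xi)\ell}/(\ell+1)$, we have $\theta^2N_\Sigma/D\ge2^{2\xi\ell-w}/(\ell+1)$. A union bound therefore covers all the at most $(\ell+1)2^\ell$ spheres. Also, by Hoeffding's inequality, two distinct words have $|s_u\cdot s_{u'}|>\kappa d$ with probability at most $2e^{-2\ell}$, and there are fewer than $4^\ell$ pairs. With probability $1-o(1)$, therefore,

$$\|G_\Sigma-I\|\le\theta\ \text{ for all }\Sigma,\qquad |s_u\cdot s_{u'}|\le\kappa d\ \text{ for all }u\ne u'. \tag{5}$$

Fix such a choice. The entry of $G_\Sigma$ belonging to the empty product shows that $|\Sigma\cap C|=(1\pm\theta)N_\Sigma$. When $k=1$ I also require that every ball of radius $\delta n$ contain at most $2\cdot2^{(R-a)n}$ words of $C$. The scalar Chernoff bound guarantees this with probability $1-o(1)$.

Now put $X=C^k$ and $N=2^{Rn}$, so that $|X|=(1+o(1))N$. To $x=(x_1,\dots,x_k)\in X$ attach the unit vector

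$$v_x=d^{-k/2}\,s_{x_1}\otimes\cdots\otimes s_{x_k}.$$

The stored sets are those accepted by a perceptron acting on these vectors:

$$S_g=\{x\in X: f(x)\ge\tau\},\qquad f(x)=g\cdot v_x . \tag{6}$$

The threshold $\tau$ is a constant. The information being stored is the vector $g$ of $d^k=2^{\Theta(n)}$ synaptic weights. The memory state is (1) with $S=S_g$, and the storage algorithm of [4] prepares it without modification.

Let $g$ have independent standard Gaussian entries, so that every $f(x)$ is a standard Gaussian. Write $\langle F\rangle$ for the mean of a function $F$ of such a variable. Let $\chi$ be the indicator of $[\tau,\infty)$, and put $\sigma=\langle\chi\rangle$.

For a probability distribution $\nu$ on $X$, define

$$\lambda(\nu)=\Big\|\sum_x\nu(x)v_xv_x^T\Big\|\le\max_x\sum_{x'}\nu(x')\,|v_x\cdot v_{x'}| . \tag{7}$$

The inequality holds because the matrix has the same nonzero eigenvalues as the matrix with entries $(v_x\cdot v_{x'})\nu(x')$.

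The following estimate will serve for both the classical and the quantum analysis. If $F$ is bounded and has finitely many discontinuities, then for each $\epsilon>0$ there is $c_0=c_0(F,\epsilon)>0$ such that

$$\Pr_g\Big[\Big|\sum_x\nu(x)F(f(x))-\langle F\rangle\Big|>\epsilon\Big]\le2e^{-c_0/\lambda(\nu)} . \tag{8}$$

To prove it, choose $\Lambda$-Lipschitz functions $F_-\le F\le F_+$ whose means are within $\epsilon/2$ of $\langle F\rangle$. By Cauchy–Schwarz, the map $g\mapsto\sum_x\nu(x)F_\pm(g\cdot v_x)$ has Lipschitz constant at most $\Lambda\sqrt{\lambda(\nu)}$. A function of $g$ with Lipschitz constant $J$ exceeds its mean by $t$ with probability at most $e^{-t^2/2J^2}$ [16]. Applying this to $F_+$ and to $-F_-$ gives (8).

A *cell* is either the whole cube or a product $\Sigma=\Sigma_1\times\dots\times\Sigma_k$ of spheres of allowed radii. Let $\nu_\Sigma$ be uniform on $\Sigma\cap X$. Each factor contains at least $d$ words of $C$, so (5) and (7) give

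$$\lambda(\nu_\Sigma)\le(1/d+\kappa)^k=2^{-\Omega(n)}.$$

There are $O(4^n)$ cells. Hence, for any fixed $F$ and $\epsilon$, with probability $1-o(1)$,

$$\Big|\sum_x\nu_\Sigma(x)F(f(x))-\langle F\rangle\Big|\le\epsilon\sigma\quad\text{for all cells }\Sigma. \tag{9}$$

Taking $F=\chi$ gives $p=(1\pm2\epsilon)\sigma N$. Taking all radii equal to $\lfloor\delta\ell\rfloor$ shows that every ball of radius $\delta n$ contains at least $2^{(R-a-o(1))n}$ stored patterns.

The families of Results 1 and 2 have the form $\{S_g:g\in\mathcal G\}$. The sets $\mathcal G$ are specified in Section IV. Both have Gaussian measure at least $1/2$, which is all that the next section needs.

## III. Remembering

A recall consumes the state, so $t$ recalls require $t$ copies, or $tn$ qubits. The alternative is to keep a classical record, such as a description of the circuit that prepares (1). I now show that any classical record must be exponentially long, even if it serves only one recall.

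Suppose that $M$ bits allow recall with probability $\sigma+2\epsilon_1$, where $\epsilon_1>0$ is constant. Draw $g$ from the Gaussian measure conditioned on $\mathcal G$, and draw $y$ uniformly. By averaging, fix all random choices of the encoder and decoder without lowering the mean success probability.

Each of the $2^M$ memory contents now defines an answer $x(y)$ for every input. We may assume that $x(y)\in X$ and $d_H(x(y),y)\le\delta n$, since any other answer is wrong and can be replaced. Let $\nu$ be the distribution of $x(y)$. This content succeeds with probability $\sum_x\nu(x)\chi(f(x))$.

Let $\lambda_*$ be the largest value of $\lambda(\nu)$ over all such answer maps. Equation (8) and a union bound over the contents give

$$\sigma+2\epsilon_1\le\sigma+\epsilon_1+2^{M+2}e^{-c_0/\lambda_*},$$

and therefore

$$M\ge c_0/\lambda_*-O(1). \tag{10}$$

It remains to bound $\lambda_*$. For any $0<z\le1$, any $x\in X$ and any $x'\in X$ within distance $\delta n$ of $y$,

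$$|v_x\cdot v_{x'}|\le z^{\,d_H(x',y)-\delta n}\,|v_x\cdot v_{x'}|\le z^{-\delta n}\prod_{j=1}^k\big(z^{\,d_H(x_j,y_j)}+\kappa\big).$$

Indeed, a block with $x'_j=x_j$ contributes the first term of its factor, and any other block contributes at most $\kappa$. Averaging over $y$ and using (7),

$$\lambda_*\le z^{-\delta n}\Big[\Big(\frac{1+z}2\Big)^{\ell}+\kappa\Big]^k .$$

Thus $M\ge2^{(c-o(1))n}$ with

$$c=\max_{0<z\le1}\Big[\delta\log z+\min\Big(\log\frac2{1+z},\ \frac{\Gamma}{2w}\Big)\Big]. \tag{11}$$

At $z=1-u$ with $u$ small, the bracket is $(1/2-\delta)u/\ln2+O(u^2)$. Hence $c>0$. At $z=\delta/(1-\delta)$ the bracket equals $a$, provided

$$1+\log(1-\delta)\le\Gamma/2w. \tag{12}$$

For a single block there is a sharper bound. A pattern can answer only inputs within distance $\delta n$ of it, so $\nu(x)\le2^{-an}$. Such a distribution is a convex combination of uniform distributions on sets of $t=\lfloor2^{an}\rfloor$ words.

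A $t\times d$ matrix of independent signs has norm at most $C_0(\sqrt t+\sqrt d+u)$ except with probability $2e^{-u^2}$, where $C_0$ is an absolute constant [17]. Take $u^2=tn$ and a union bound over the at most $2^{nt}$ sets of words. With probability $1-o(1)$, the signs chosen in Section II then also satisfy

$$\lambda_*=O\Big(\frac{d+tn}{td}\Big)=O\big(2^{-an}+n/d\big). \tag{13}$$

I include this event in their choice. For $w=1$ and $\xi=n^{-1/2}$ we have $d=2^{(R-a-o(1))n}$. Equations (10) and (13) therefore give the bound (4) for every constant success probability above $\sigma$.

## IV. Retrieving Information

Consider one block and the subspace

$$V_1=\Big\{\sum_{u\in C}(\phi_u\cdot\alpha)\,|u\rangle:\ \alpha\in\mathbb C^D\Big\}.$$

Let $\Pi_1$ project onto $V_1$, and let $\Pi_\Sigma$ project onto the words in a sphere $\Sigma$ of allowed radius. The vector with coefficients $\alpha$ has squared norm $N_\Omega\,\alpha^\dagger G_\Omega\alpha$. After $\Pi_\Sigma$ is applied, its squared norm is $N_\Sigma\,\alpha^\dagger G_\Sigma\alpha$. By (5), the operator

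$$W_\Sigma=\sqrt{\frac{1-\theta}{1+\theta}\,\frac{2^\ell}{|\Sigma|}}\ \ \Pi_\Sigma\Pi_1 \tag{14}$$

has norm at most one, despite its exponentially large prefactor. It is therefore a block of a unitary on $\ell+1$ qubits, with the extra qubit flagging success.

Given $y$ and allowed radii $r_1,\dots,r_k$, let $\Sigma_j$ be the sphere of radius $r_j$ about $y_j$, and let $\Sigma$ be the product cell. The algorithm applies $W=\bigotimes_jW_{\Sigma_j}$ and measures the register. It reports failure if any flag does.

Let $P$ be a real polynomial of degree at most $w$, and put

$$|\psi\rangle=\frac1{\sqrt{\sigma N}}\sum_{x\in X}P(f(x))\,|x\rangle .$$

The function $P(f(x))$ has degree at most $w$ in the signs of each block, so $|\psi\rangle$ lies in $V=V_1^{\otimes k}$. Using $|\Sigma\cap X|=(1\pm\theta)^kN|\Sigma|/2^n$, we obtain

$$|\langle x|W|\psi\rangle|^2=(1+o(1))\,\nu_\Sigma(x)\,\frac{P(f(x))^2}{\sigma}, \tag{15}$$

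uniformly in $x$ and $\Sigma$. The small volume of the cell has cancelled. It remains to compare $|\psi\rangle$ with $|m\rangle$.

**Recall with small error.** Choose $\tau$ so that $\sigma=\eta/2$, and take $\epsilon$ small in terms of $\eta$. Polynomials are dense in the Gaussian $L^2$ space, so there is a $P$ with

$$\langle(P-\chi)^2\rangle\le\epsilon^2\sigma .$$

Let $w$ be its degree, which depends only on $\eta$. Put $F=\min(P^2,\chi)$. Since $1-P^2\le2|1-P|$, Cauchy–Schwarz gives $\langle F\rangle\ge(1-2\epsilon)\sigma$.

Let $\mathcal G$ consist of the $g$ for which (9) holds for both $\chi$ and $F$, and

$$\frac1N\sum_{x\in X}\big[P(f(x))-\chi(f(x))\big]^2\le\epsilon\sigma .$$

By Markov's inequality, $\mathcal G$ has measure at least $1-\epsilon-o(1)$. For $g\in\mathcal G$ we have $\||m\rangle-|\psi\rangle\|=O(\sqrt\epsilon)$, with an absolute constant. Since $\|W\|\le1$, the output weights of these two vectors differ in total by $O(\sqrt\epsilon)$.

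For large $n$, both the weights (15) and the uniform distribution on $S_g\cap\Sigma$ are at least

$$\frac{\nu_\Sigma(x)F(f(x))}{(1+\epsilon)\sigma}$$

at every $x$. By (9), these numbers sum to at least $1-4\epsilon$. Consequently, *for every input and all allowed radii, the output from one copy of $|m\rangle$ is within $O(\sqrt\epsilon)$ of the uniform distribution on $S_g\cap\Sigma$*, with reported failures counted as errors.

Setting all radii to $\lfloor\delta\ell\rfloor$ gives the recall probability in Result 1(a).

**The Boltzmann distribution.** Draw a string $e\in\{0,1\}^n$ classically, with probability

$$\omega(e)=Z_0^{-1}\cos^{2b}(\pi|e|/2n),\qquad b=\lceil\beta n\rceil .$$

Use the Hamming weights of its blocks as the radii, and report failure if one is not allowed.

The function $h(t)+2\beta\log\cos(\pi t/2)$ is strictly concave, and by (3) its maximum is at $t=\delta$. So $|e|/n$ is within $\xi/2$ of $\delta$ with probability $1-o(1)$. Given $|e|$, Hoeffding's inequality for sampling without replacement shows that some block deviates by a further $\xi/2$ with probability at most $2ke^{-\xi^2\ell/2}=o(1)$. The radii are therefore allowed with probability $1-o(1)$.

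Let $\omega_{\mathbf r}$ be the probability of the radii $\mathbf r$, and let $\Sigma_{\mathbf r}$ be the corresponding product of spheres about $y$. The distribution (2) is uniform within each set $S_g\cap\Sigma_{\mathbf r}$, and gives that set a weight proportional to

$$\omega_{\mathbf r}\,|S_g\cap\Sigma_{\mathbf r}|\,/\,|\Sigma_{\mathbf r}| . \tag{16}$$

For allowed radii, (9) shows that this equals $(1+O(\epsilon))\,\omega_{\mathbf r}\,p/2^n$.

For the other radii, the sum of (16) has mean $o(p/2^n)$ over $y$. By Markov's inequality it is $o(p/2^n)$ for all but a vanishing fraction of inputs. If $R=1$ this holds for every input, because (16) is at most $\omega_{\mathbf r}$ and $p=\Theta(2^n)$.

For these inputs the algorithm reproduces (2) within $O(\sqrt\epsilon)$. Summing (16) also gives

$$P^{\rm rec}=(1+O(\epsilon))\,2^{-n}Z_0=2^{-an+o(n)}\cos^{2b}(\pi\delta/2)\le2^{-an}.$$

This proves Result 1(b), apart from the gate count given in Section V.

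**Recall with the largest advantage.** Now take $k=w=1$ and $\tau=0$, so that $\sigma=1/2$. Let

$$P(t)=\tfrac12+t/\sqrt{2\pi},\qquad \Delta=\chi-P .$$

The remainder $\Delta$ is not small, but the algorithm filters it out. To see this, write

$$|m\rangle=\sqrt{\sigma N/p}\,\big(|\psi\rangle+|\Delta\rangle\big),\qquad |\Delta\rangle=\frac1{\sqrt{\sigma N}}\sum_{x\in X}\Delta(f(x))|x\rangle .$$

If $\Phi$ is the matrix with rows $\phi_x$, then $\Pi_1=\Phi(NG_\Omega)^{-1}\Phi^T$. Hence

$$\|\Pi_1|\Delta\rangle\|^2\le\frac1{(1-\theta)\sigma N^2}\sum_{x,x'}(1+d\,v_x\cdot v_{x'})\,\Delta(f(x))\,\Delta(f(x')).$$

The function $\Delta$ is orthogonal to $1$ and $t$ in the Gaussian measure. Its Hermite expansion thus gives $|{\rm E}\,\Delta(f(x))\Delta(f(x'))|\le(v_x\cdot v_{x'})^2$. Separating the diagonal terms and using (5),

$${\rm E}\,\|\Pi_1|\Delta\rangle\|^2=O\big(d/N+\kappa^2+d\kappa^3\big)=o(1).$$

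Let $\mathcal G$ consist of the $g$ for which $\|\Pi_1|\Delta\rangle\|\le\epsilon$ and (9) holds for $\chi$ and for $\chi\min(P^2,B)$, where $B$ is a large constant. This set has measure $1-o(1)$.

Use the radius $\lfloor\delta n\rfloor$. Since $W=W\Pi_1$, equation (15) shows that every input yields a stored pattern with probability at least $\langle\chi\min(P^2,B)\rangle/\sigma-O(\epsilon)$. As $B$ grows, the first term tends to

$$\frac{\langle\chi P^2\rangle}{\sigma}=\frac14+\frac3{2\pi}=0.727\ldots$$

Together with (10) and (13), this proves Result 2.

## V. Efficiency, complexity and memory tuning

Each operator (14), controlled by $y_j$ and $r_j$, acts on $O(\ell)$ qubits. It can be built from $2^{O(\ell)}$ one- and two-qubit gates [18]. In Result 1 we have $2^\ell\le(2n)^{2/\xi^2}$, so the whole circuit has polynomial size. It does not depend on $g$. The storage operator is used once, before the input arrives, whereas amplitude amplification of (2) uses it $\Omega(2^{an/2})$ times afterwards.

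In Result 2 the single block makes this circuit exponentially large. Polynomial-time unitary synthesis [19] would implement it efficiently relative to a Boolean oracle that is independent of the stored set. I do not know an efficient implementation without such an oracle.

Precision is tuned by $\delta$. If $\delta'<1/2$ and $1-h(\delta')>R$, a volume count shows that almost no input has a stored pattern within distance $\delta'n$. Result 1 applies as soon as $1-h(\delta)<R$. For almost all inputs, the output distance can therefore be brought within any fixed fraction of $n$ of the smallest possible one.

The error $\eta$ is tuned by the degree $w$, which affects the exponent (11) but never the number of copies. Since $w$ depends only on $\eta$, condition (12) holds when $\delta$ is close enough to $1/2$ and $\xi$ is small. This gives the lower bounds of Result 1(c).

I now prove Result 3, which limits what any other design can achieve. Let a quantum memory hold the $q$-qubit state $\rho$, and let $\{E^y_x\}_x$ be its measurement on input $y$. Let $A_y$ be the set of correct answers. Fix $L\ge1$ and $0<\gamma\le1$, and call $y$ *rich* if $|A_y|>L$ and *poor* otherwise.

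Rich inputs are served by a sample, in the spirit of [7]. A list of $\lceil np/L\rceil$ random stored patterns misses a given rich $A_y$ with probability at most $e^{-n}$. Some such list therefore meets all of them. Store it.

For poor inputs put $E_y=\sum_{x\in A_y}E^y_x$. The decoder can reconstruct this operator from the $O(nL)$ bits that list $y$ and $A_y$. Starting from the empty list, the encoder selects poor inputs $y_1,y_2,\dots$ and defines

$$H_t=\frac\gamma2\sum_{i\le t}E_{y_i},\qquad Z_t={\rm tr}\,e^{H_t},\qquad \rho_t=e^{H_t}/Z_t .$$

It appends a poor input $y$ whenever ${\rm tr}\,E_y(\rho-\rho_t)>\gamma$. The Golden–Thompson inequality and $e^u\le1+u+u^2$ for $0\le u\le1$ give

$${\rm tr}\,\rho H_t\le\ln Z_t\le q\ln2+\frac\gamma2\sum_{i\le t}{\rm tr}\,\rho_{i-1}E_{y_i}+\frac{t\gamma^2}4 .$$

The selection rule then implies $t\gamma^2/4\le q\ln2$. The process thus stops after at most $3q/\gamma^2$ steps. Store the selected inputs and their answer sets.

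The decoder first looks for a sampled pattern within distance $\delta n$. If there is none, it simulates the quantum measurement on the final $\rho_t$. It is always right on rich inputs and loses at most $\gamma$ on poor ones. The record has length

$$O\big(n\lceil np/L\rceil+nqL/\gamma^2\big). \tag{17}$$

Taking $L=\lceil\sqrt p\rceil$ gives the first statement of Result 3. For the second, take $L$ just below or just above all the numbers $|A_y|$, so that only one of the two lists is needed. Counting input–pattern pairs gives $p=2^{(R+o(1))n}$, so the two lengths are $2^{(a+o(1))n}$ and $2^{(R-a+o(1))n}$. The first choice also applies to the families of Result 1, and shows that $c=a$ cannot be improved.

The argument marks one limit of the advantage. On inputs with a unique correct answer, $L=1$ shows that $O(nq/\gamma^2)$ bits suffice. An exponential saving requires many acceptable answers, as there are at loads $R>a$.

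The stored patterns must also be correlated. Suppose each string is stored independently with probability $\sigma$, and let $Q$ be the memory. Write $S_T$ for the membership bits of the strings in a set $T$. Each string lies in the ball $B(y)$ of radius $\delta n$ for the same fraction $\mu\le2^{-an}$ of inputs.

The conditional entropy $H(S_T|Q)$ is monotone and submodular in $T$. Shearer's inequality therefore gives ${\rm E}_yH(S_{B(y)}|Q)\ge\mu H(S|Q)$. By independence,

$${\rm E}_y\,I(S_{B(y)}:Q)\le\mu\,I(S:Q)\le\mu q .$$

Pinsker's inequality now bounds the mean recall probability by $\sigma+\sqrt{\mu q}$. For independent patterns, a constant improvement over guessing thus needs $\Omega(2^{an})$ qubits.

## VI. Conclusion

The original retrieval rule filters the memory state one pattern at a time. Its output statistics are the same for the superposition (1) as for a classical mixture, which is why it gains nothing from a single copy. The operator (14) uses the coherence between patterns. On the subspace $V$, the amplitudes near any input determine all the others, so nearly the whole weight of the state can be moved there once the input is known. A classical record has to prepare for all inputs in advance.

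There are costs. The patterns must be correlated, and each input must have many acceptable answers; both conditions were shown to be necessary. Preparing the state takes exponentially many gates, since a short circuit would itself be a short classical record. Unlike the original rule, the new one can also output an unstored pattern, with probability at most $\eta$ in Result 1.

Within these limits, the state (1) is an associative memory with a proved exponential advantage, and it attains the optimal exponent. Whether polynomial-size retrieval circuits can reach that exponent at every radius remains open.
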